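\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Hm}{\widetilde{H}^{m}(\mathbf{k})}

\begin{document}
\title[Metaplectic representations: a short proof]
{Metaplectic representations of Hecke algebras and Weyl groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahi, Stokman and Venkateswaran proved that certain Demazure-Lusztig type
operators define a ``metaplectic'' representation of the affine Hecke algebra,
and deduced that the formulas of Chinta and Gunnells define a Weyl group action
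for arbitrary parameters. Their proof identifies the representation with a
quotient of an induced module.

We give a shorter proof, in the same generality, which uses no auxiliary module.
The failure of a Hecke relation is measured by an operator that commutes with
translations up to a Weyl group twist and does not increase the Euclidean length
of exponents. Such an operator vanishes as soon as its leading terms do, and the
leading terms can be read off from the definition.
\end{abstract}
\maketitle

\section{Introduction}

We give short proofs of two theorems of Sahi, Stokman and Venkateswaran
\cite{SSV}. The first and main one says that certain explicit operators on
Laurent polynomials define a representation of an affine Hecke algebra, the
\emph{metaplectic} representation (Theorem \ref{main} below). The second is its
consequence that the formulas of Chinta and Gunnells define an action of the
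Weyl group on rational functions (Theorem \ref{weyl}). As in \cite{SSV}, the root
system is of any type, and both the Hecke parameters and the representation
parameters may depend on the root length.

\subsection{The Chinta-Gunnells action}

Let $\Phi$ be an irreducible root system with Weyl group $W$ and weight lattice
$P$. A positive integer $n$ and a $W$-invariant quadratic form $\bQ$, with
bilinear form $\bB$, determine rescaled roots $\alpha^m=m(\alpha)\alpha$ and a
sublattice $P^m\subseteq P$ of finite index; see Section \ref{sect2}. Write
$t_i(\lambda)=(\lambda,\alpha_i^\vee)/m(\alpha_i)$. Chinta and Gunnells
\cite{CG07,CG}, extending work of Kazhdan and Patterson \cite{KP} in type $A$,
let the simple reflection $s_i$ act on $\C(P)$ by
\begin{equation}\label{CGintro}
fx^\lambda\mapsto (s_if)\,
\frac{(1-v)\,x^{\lambda-\lceil t_i(\lambda)\rceil\alpha_i^m}
+v\,g_{\bQ(\alpha_i)-\bB(\lambda,\alpha_i)}\,(1-x^{-\alpha_i^m})\,
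x^{s_i\lambda+\alpha_i}}{1-vx^{\alpha_i^m}}
\end{equation}
for $f\in\C(P^m)$ and $\lambda\in P$. The parameters $g_j$ are indexed by
$\Z/n\Z$, with $g_0=-1$ and $g_jg_{-j}=v^{-1}$ for $j\neq0$. When they are Gauss
sums, \eqref{CGintro} produces the local factors of Weyl group multiple Dirichlet
series.

The difficulty lies in the braid relations. These were first established by
computer calculations in rank two, and the Hecke algebra action of Chinta,
Gunnells and Pusk\'as \cite{CGP} was built on that verification. A general passage
from intertwiners to Hecke operators is given in \cite[\S1]{BBBF}, again with
computer algebra in types $C_2$ and $G_2$. For Gauss sums there are also $p$-adic
approaches. Patnaik and Pusk\'as \cite[Appendix B]{PP} deduce the braid relations
from their formula for Iwahori-Whittaker functions, and Gao, Gurevich and
Karasiewicz \cite{GGK} relate the metaplectic representation to the
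Gelfand-Graev representation of a covering group.

The first uniform proof for arbitrary parameters is that of \cite{SSV}. It starts
from the Bernstein-Zelevinsky basis of the affine Hecke algebra and has three
stages. A module over the finite Hecke algebra is built on the weight lattice,
using minimal coset representatives. A submodule is selected by alcove geometry,
induced to the affine Hecke algebra, and mapped onto $\C[P]$. Finally this map is
rescaled by a product over the positive roots, so that a computation in four
cases shows it to be an intertwiner. The later generalization to double affine
Hecke algebras \cite{SSV2} also proceeds through induced modules.

\subsection{Our results}

We keep the Bernstein-Zelevinsky basis and dispense with all three stages. Let
$S_i$ be the operator on $\C[P]$ proposed for the generator $T_i$, and let
\[
D=S_iS_jS_i\cdots-S_jS_iS_j\cdots
\]
be the difference of the two sides of a braid relation. Then $D$ has three
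properties.
\begin{enumerate}
\item[\textbf{a.}] $Dx^\nu=x^{w\nu}D$ for $\nu\in P^m$, where
$w=s_is_js_i\cdots$. This is formal, and does not involve the $g_j$.
\item[\textbf{b.}] $D$ does not increase the length of exponents, because the
exponents of $S_ix^\lambda$ lie on the segment from $\lambda$ to $s_i\lambda$.
\item[\textbf{c.}] $D$ strictly decreases the length of strictly dominant
exponents, because both words have the same leading term.
\end{enumerate}
The key observation, Lemma \ref{vanish}, is that these properties force $D=0$.
Its proof consists of expanding a square. The same lemma gives the quadratic
relations. The argument does not distinguish between root systems, nor between
the cosets of $P^m$ in $P$. It does not yield the presentation of the metaplectic
representation as a quotient of an induced module, for which we refer to
\cite{SSV}.

Several ingredients have precedents. To prove an operator identity by first
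commuting its defect with multiplication operators is a familiar device, used for
instance for the commutativity of Dunkl operators \cite[\S2]{EM}. The
triangularity in \textbf{b} and \textbf{c} is standard for the ordinary
Demazure-Lusztig operators \cite[\S4.3]{Ma}. The closest earlier argument known
to us is \cite[Appendix B]{PP}, which also compares with the non-metaplectic case
and translates weights into the dominant chamber. Its decisive input is $p$-adic,
and Lemma \ref{vanish} takes the place of that input. The passage from the Hecke
algebra to the Weyl group by normalized intertwiners is that of \cite{Ka,SSV}.

\subsection{The structure of the paper}

Section \ref{sect2} fixes notation and states the one result on Hecke algebras
that we quote. Subsection \ref{subsH} contains the statement and the proof of the
main theorem. In Subsection \ref{subsW} we deduce the Chinta-Gunnells action.

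\section{The extended affine Hecke algebra}\label{sect2}

\subsection{The root system}

Let $\Phi$ be an irreducible reduced root system spanning a Euclidean space $E$,
with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write
$\alpha_1,\ldots,\alpha_r$ for its simple roots, $s_1,\ldots,s_r$ for the simple
reflections in the Weyl group $W$, $Q$ for the root lattice, and
$P=\bigoplus_i\Z\varpi_i$ for the weight lattice. A weight $\lambda$ is
\emph{strictly dominant} if $(\lambda,\alpha_i^\vee)>0$ for all $i$. The group
algebra $\C[P]$ has the basis $x^\lambda$ ($\lambda\in P$).

For $i\neq j$ let $h_{ij}$ be the order of $s_is_j$, and let $w_{ij}$ be the
longest element of the dihedral group $W_{ij}=\langle s_i,s_j\rangle$. The
alternating words in $s_i,s_j$ of length less than $h_{ij}$ are reduced, and they
represent each element of $W_{ij}\setminus\{w_{ij}\}$ once. Both alternating
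words of length $h=h_{ij}$ are reduced words for $w_{ij}$. If
$s_{l_1}\cdots s_{l_h}$ is either of them, then
\begin{equation}\label{gamma}
\gamma_a:=s_{l_1}\cdots s_{l_{a-1}}\alpha_{l_a}\qquad(1\leq a\leq h)
\end{equation}
runs once through the set $\Phi^+_{ij}$ of positive roots in the span of
$\alpha_i$ and $\alpha_j$.

\subsection{The metaplectic structure}

Fix $n\in\Z_{>0}$ and a nonzero $W$-invariant quadratic form
$\bQ:P\to\mathbb{Q}$ that is integral on $Q$. Put
$\bB(\lambda,\mu)=\bQ(\lambda+\mu)-\bQ(\lambda)-\bQ(\mu)$. Since $\Phi$ is
irreducible, $\bQ$ is a multiple of $\|\cdot\|^2$, and hence
$\bB(\lambda,\alpha)=\bQ(\alpha)(\lambda,\alpha^\vee)$ for $\alpha\in\Phi$. Set
\[
m(\alpha):=\frac{n}{\gcd(n,\bQ(\alpha))},\qquad
\alpha^m:=m(\alpha)\alpha,\qquad
t_\alpha(\lambda):=\frac{(\lambda,\alpha^\vee)}{m(\alpha)},
\]
and abbreviate $t_i=t_{\alpha_i}$. For $\lambda\in P$ we then have
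\begin{equation}\label{t}
s_\alpha\lambda=\lambda-t_\alpha(\lambda)\alpha^m,\qquad\qquad
\bB(\lambda,\alpha)\in n\Z\ \Longleftrightarrow\ t_\alpha(\lambda)\in\Z.
\end{equation}
Two squared root lengths that differ have ratio $2$ or $3$, so
$\Phi^m=\{\alpha^m\}_{\alpha\in\Phi}$ is a rescaled copy of $\Phi$ or of
$\Phi^\vee$. It has simple roots $\alpha_i^m$, Weyl group $W$, and weight lattice
\[
P^m=\{\nu\in P\mid t_\alpha(\nu)\in\Z\ \ \forall\,\alpha\in\Phi\}
=\bigoplus_{i=1}^r\Z\,m(\alpha_i)\varpi_i .
\]

\subsection{The Bernstein-Zelevinsky presentation}

Let $\bk:\Phi\to\C^\times$, $\alpha\mapsto\bk_\alpha$, be $W$-invariant. Write
$\bk_i=\bk_{\alpha_i}$ and $\tau_i=\bk_i-\bk_i^{-1}$. For $f\in\C[P^m]$ put
$\nabla_i^m(f)=(f-s_if)/(1-x^{\alpha_i^m})\in\C[P^m]$.

\begin{defi}\label{hecke}
The extended affine Hecke algebra $\Hm$ is generated by the algebra $\C[P^m]$ and
by elements $T_1,\ldots,T_r$, subject to
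\begin{enumerate}
\item[\textbf{a.}] the cross relations $T_if=(s_if)T_i+\tau_i\nabla_i^m(f)$ for
$f\in\C[P^m]$,
\item[\textbf{b.}] the quadratic relations $T_i^2-\tau_iT_i-1=0$,
\item[\textbf{c.}] the braid relations $T_iT_jT_i\cdots=T_jT_iT_j\cdots$ for
$i\neq j$, with $h_{ij}$ factors on each side.
\end{enumerate}
\end{defi}

For $w\in W$ let $T_w$ be the product of the $T_i$ along a reduced word for $w$.
We quote the following classical theorem, see \cite[\S3]{Lu} or \cite[\S4.2]{Ma}.

\begin{thm}\label{basis}
The elements $T_w$ \textup{(}$w\in W$\textup{)} form a basis of $\Hm$ as a left
$\C[P^m]$-module.
\end{thm}

This is a statement about the ordinary affine Hecke algebra of $\Phi^m$, in which
neither the larger lattice $P$ nor the representation parameters appear. It is
also the starting point of \cite{SSV}.

\section{Metaplectic representations}

\subsection{The representation of the affine Hecke algebra}\label{subsH}

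\begin{defi}\label{param}
Representation parameters are numbers $g_j(\alpha)\in\C^\times$
\textup{(}$j\in\Z$, $\alpha\in\Phi$\textup{)} that depend only on the class of
$j$ modulo $n$ and on the $W$-orbit of $\alpha$, and that satisfy
\[
g_0(\alpha)=-1,\qquad
g_j(\alpha)g_{-j}(\alpha)=\bk_\alpha^{-2}\quad(j\notin n\Z).
\]
\end{defi}

For $\alpha\in\Phi$ and $\lambda\in P$ put
$\bp_\alpha(\lambda):=-\bk_\alpha\,g_{-\bB(\lambda,\alpha)}(\alpha)$. By
\eqref{t} and Definition \ref{param},
\begin{gather}
\bp_{w\alpha}(w\lambda)=\bp_\alpha(\lambda)=\bp_\alpha(\lambda+\nu)
\qquad(w\in W,\ \nu\in P^m),\label{p1}\\
\bp_{\pm\alpha}(\lambda)=\bk_\alpha\ \text{ if }t_\alpha(\lambda)\in\Z,\qquad
\bp_\alpha(\lambda)\,\bp_{-\alpha}(\lambda)=1\ \text{ if }
t_\alpha(\lambda)\notin\Z.\label{p2}
\end{gather}
Define linear operators $\overline\nabla_i$ and $S_i$ on $\C[P]$ by
\begin{equation}\label{S}
\overline\nabla_i(x^\lambda):=
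\frac{x^\lambda-x^{\lambda-\lfloor t_i(\lambda)\rfloor\alpha_i^m}}
{1-x^{\alpha_i^m}},\qquad
S_ix^\lambda:=\tau_i\overline\nabla_i(x^\lambda)
+\bp_{\alpha_i}(\lambda)\,x^{s_i\lambda}.
\end{equation}
We identify each Laurent polynomial with the operator of multiplication by it.

\begin{thm}[{\cite[Thm.~3.7]{SSV}}]\label{main}
The assignments $\pi(T_i)=S_i$ \textup{(}$1\leq i\leq r$\textup{)} and
$\pi(x^\nu)=x^\nu$ \textup{(}$\nu\in P^m$\textup{)} define a representation $\pi$
of $\Hm$ on $\C[P]$.
\end{thm}

\begin{rema}
In the notation of \cite{SSV}, our $\lfloor t_i(\lambda)\rfloor$ is
$(\mathbf{q}(\lambda),\alpha_i^{m\vee})$, our $g_j(\alpha)$ is
$g_j(\textup{size}(\alpha^m))$, and our $\bp_{\alpha_i}(\lambda)$ is
$\bp_i(\overline\lambda)$. The two statements are therefore identical.
\end{rema}

The proof rests on three lemmas. Let $F_\lambda\subset\C[P]$ be the span of the
monomials $x^\mu$ with $\|\mu\|<\|\lambda\|$. Call a linear operator $D$ on
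$\C[P]$ \emph{non-expanding} if $\|\mu\|\leq\|\lambda\|$ whenever $x^\mu$ occurs
in $Dx^\lambda$. The non-expanding operators form an algebra, and they preserve
every $F_\lambda$.

\begin{lem}\label{vanish}
Let $D$ be a non-expanding operator and let $w\in W$. Suppose that
$Dx^\nu=x^{w\nu}D$ for all $\nu\in P^m$, and that $Dx^\lambda\in F_\lambda$ for
all strictly dominant $\lambda\in P$. Then $D=0$.
\end{lem}

\begin{proof}
Suppose that $x^\mu$ occurs in $Dx^\lambda$ for some $\lambda\in P$. For every
$\nu\in P^m$, the monomial $x^{\mu+w\nu}$ then occurs in $Dx^{\lambda+\nu}$. Hence
$\|\mu+w\nu\|^2\leq\|\lambda+\nu\|^2$, that is,
\[
2\,(w^{-1}\mu-\lambda,\nu)\leq\|\lambda\|^2-\|\mu\|^2\qquad\forall\,\nu\in P^m.
\]
A linear function that is bounded above on a lattice spanning $E$ is zero, so
$\mu=w\lambda$. Thus $x^{w(\lambda+\nu)}$ occurs in $Dx^{\lambda+\nu}$ for every
$\nu\in P^m$. Choosing $\nu$ with $\lambda+\nu$ strictly dominant, we contradict
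$Dx^{\lambda+\nu}\in F_{\lambda+\nu}$.
\end{proof}

The second lemma collects what is needed about a single operator $S_i$.

\begin{lem}\label{rankone}
\textbf{\textup{(i)}} $S_if=(s_if)S_i+\tau_i\nabla_i^m(f)$ for $f\in\C[P^m]$.

\noindent\textbf{\textup{(ii)}} $S_i$ is non-expanding. If $t_i(\lambda)>0$, then
modulo $F_\lambda$,
\[
S_ix^\lambda\equiv\bp_{-\alpha_i}(\lambda)^{-1}x^{s_i\lambda},\qquad
(S_i-\tau_i)x^{s_i\lambda}\equiv\bp_{-\alpha_i}(\lambda)\,x^\lambda.
\]
\end{lem}

\begin{proof}
\textbf{(i)} For $\nu\in P^m$ we have
$\lfloor t_i(\lambda+\nu)\rfloor=\lfloor t_i(\lambda)\rfloor+t_i(\nu)$ and
$s_i\nu=\nu-t_i(\nu)\alpha_i^m$, whence
\[
\overline\nabla_i(x^{\lambda+\nu})
=x^{s_i\nu}\,\overline\nabla_i(x^\lambda)+\nabla_i^m(x^\nu)\,x^\lambda.
\]
Since $\bp_{\alpha_i}(\lambda+\nu)=\bp_{\alpha_i}(\lambda)$, the claim follows for
$f=x^\nu$, and so for all $f$.

\textbf{(ii)} If $t:=t_i(\lambda)\geq0$, then, with $l$ running over integers,
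\[
\overline\nabla_i(x^\lambda)=-\sum_{0<l\leq t}x^{\lambda-l\alpha_i^m},\qquad
\overline\nabla_i(x^{s_i\lambda})=\sum_{0\leq l<t}x^{s_i\lambda+l\alpha_i^m}.
\]
All these exponents lie on the segment from $\lambda$ to
$s_i\lambda=\lambda-t\alpha_i^m$, so $S_i$ is non-expanding. Now let $t>0$. The
interior points of the segment are strictly shorter than its endpoints, so only
the endpoints matter modulo $F_\lambda$. The first sum contains an endpoint,
namely $s_i\lambda$, exactly when $t\in\Z$. The coefficient of $x^{s_i\lambda}$ in
$S_ix^\lambda$ is therefore $\bk_i-\tau_i=\bk_i^{-1}$ if $t\in\Z$, and
$\bp_{\alpha_i}(\lambda)$ otherwise. By \eqref{p2} it equals
$\bp_{-\alpha_i}(\lambda)^{-1}$ either way. The second sum is congruent to
$x^{s_i\lambda}$, and $\bp_{\alpha_i}(s_i\lambda)=\bp_{-\alpha_i}(\lambda)$ by
\eqref{p1}. This gives the second congruence.
\end{proof}

Part \textbf{(i)} is the cross relation. It remains to show that the operators
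\[
D_i:=S_i^2-\tau_iS_i-1,\qquad
D_{ij}:=\underbrace{S_iS_jS_i\cdots}_{h_{ij}}
-\underbrace{S_jS_iS_j\cdots}_{h_{ij}}\quad(i\neq j)
\]
are zero.

\begin{lem}\label{twist}
Let $\nu\in P^m$. Then $D_ix^\nu=x^\nu D_i$. If $D_i=D_j=0$, then also
$D_{ij}x^\nu=x^{w_{ij}\nu}D_{ij}$.
\end{lem}

\begin{proof}
Moving $x^\nu$ to the left with the cross relations, we find that
\[
S_{l_1}\cdots S_{l_d}\,x^\nu-x^{s_{l_1}\cdots s_{l_d}\nu}\,S_{l_1}\cdots S_{l_d}
\]
is a left $\C[P^m]$-linear combination of proper subwords of
$S_{l_1}\cdots S_{l_d}$. If $D_i=D_j=0$, every word in $S_i,S_j$ of length less
than $h_{ij}$ can further be rewritten as a linear combination of alternating
words of length less than $h_{ij}$. These are the products $S_w$ along the reduced
words of the elements $w\in W_{ij}\setminus\{w_{ij}\}$. We obtain
\[
D_ix^\nu-x^\nu D_i=f+f'S_i,\qquad
D_{ij}x^\nu-x^{w_{ij}\nu}D_{ij}=\sum_{w\in W_{ij}\setminus\{w_{ij}\}}f_wS_w
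\]
with $f,f',f_w\in\C[P^m]$. Only cross relations and quadratic relations were used.
The same two identities, with the same coefficients, therefore hold in $\Hm$ when
each $S_l$ is replaced by $T_l$. There the left-hand sides are zero, so
$f=f'=f_w=0$ by Theorem \ref{basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rankone}, the operators $D_i$ and $D_{ij}$ are non-expanding. Let
$\lambda$ be strictly dominant. The two congruences of Lemma \ref{rankone} give
$(S_i-\tau_i)S_ix^\lambda\equiv x^\lambda$ modulo $F_\lambda$, that is,
$D_ix^\lambda\in F_\lambda$. Hence $D_i=0$ for all $i$, by Lemmas \ref{twist} and
\ref{vanish}.

Next let $s_{l_1}\cdots s_{l_h}$ be either reduced word for $w_{ij}$, and put
$\lambda_a=s_{l_{a-1}}\cdots s_{l_1}\lambda$. With $\gamma_a$ as in \eqref{gamma},
we have $t_{l_a}(\lambda_a)=t_{\gamma_a}(\lambda)>0$, and
$\bp_{-\alpha_{l_a}}(\lambda_a)=\bp_{-\gamma_a}(\lambda)$ by \eqref{p1}. Applying
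the first congruence of Lemma \ref{rankone} to $\lambda_1,\ldots,\lambda_h$ in
turn, we get
\[
S_{l_h}\cdots S_{l_1}x^\lambda\equiv
\Bigl(\prod_{\gamma\in\Phi_{ij}^+}\bp_{-\gamma}(\lambda)^{-1}\Bigr)
x^{w_{ij}\lambda}\pmod{F_\lambda}.
\]
The right-hand side is the same for both words, so $D_{ij}x^\lambda\in F_\lambda$.
Hence $D_{ij}=0$, again by Lemmas \ref{twist} and \ref{vanish}.
\end{proof}

\begin{rema}
The proof uses nothing about $\bp$ beyond \eqref{p1} and \eqref{p2}, and it does
not use that $P$ is discrete. It applies word for word to the group algebra
$\C[E]$, for any functions $\bp_\alpha:E\to\C^\times$ with these two properties.
Such ``quasi-polynomial'' representations were introduced in \cite{SSV2}, where
they are extended to the double affine Hecke algebra.
\end{rema}

\subsection{The representation of the Weyl group}\label{subsW}

Let $K=\C(P^m)$. The algebra $\C[P]$ is free of finite rank over $\C[P^m]$. Its
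localization $K\cdot\C[P]$ is a domain of finite dimension over $K$, hence it is
the field $\C(P)$. An additive operator $A$ on $\C(P)$ is called
\emph{$w$-semilinear} if $A(fu)=(wf)A(u)$ for all $f\in K$ and $u\in\C(P)$.

\begin{thm}[{\cite[\S3.3]{SSV}}]\label{weyl}
There is an action $\sigma$ of $W$ on $\C(P)$ such that
\[
\sigma(s_i)(fx^\lambda)=(s_if)\,
\frac{(1-\bk_i^2)\,x^{\lambda-\lceil t_i(\lambda)\rceil\alpha_i^m}
+\bk_i^2\,g_{\bQ(\alpha_i)-\bB(\lambda,\alpha_i)}(\alpha_i)\,
(1-x^{-\alpha_i^m})\,x^{s_i\lambda+\alpha_i}}{1-\bk_i^2x^{\alpha_i^m}}
\]
for $f\in K$ and $\lambda\in P$. Together with multiplication by $K$, it makes
$\C(P)$ a module over $W\ltimes K$.
\end{thm}

\begin{proof}
For $\alpha\in\Phi$ define elements of $K$ by
\[
a_\alpha:=\frac{\bk_\alpha-\bk_\alpha^{-1}}{1-x^{\alpha^m}},\qquad
b_\alpha:=\bk_\alpha-a_\alpha
=\frac{\bk_\alpha^{-1}-\bk_\alpha x^{\alpha^m}}{1-x^{\alpha^m}}\neq0.
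\]
By the cross relation, the map $b_{\alpha_i}^{-1}(S_i-a_{\alpha_i})$ from $\C[P]$
to $\C(P)$ is $s_i$-semilinear over $\C[P^m]$. It therefore extends uniquely to an
$s_i$-semilinear operator $R_i$ on $\C(P)$. We extend $S_i$ to $\C(P)$ by
\[
S_i=a_{\alpha_i}+b_{\alpha_i}R_i.
\]
The extended operators commute with the invariant field $K^W$. Moreover
$\C(P)=K^W\cdot\C[P]$, since a denominator in $\C[P^m]$ may be multiplied by its
$W$-conjugates. So they still satisfy the quadratic and braid relations.

Write $\alpha=\alpha_i$. We have $a_\alpha+a_{-\alpha}=\tau_i$, and consequently
$b_\alpha b_{-\alpha}=1+a_\alpha a_{-\alpha}$. It follows that
\[
0=S_i^2-\tau_iS_i-1=b_\alpha b_{-\alpha}(R_i^2-1),
\]
so $R_i^2=1$. For either reduced word $s_{l_1}\cdots s_{l_h}$ of $w_{ij}$,
expanding the product and using \eqref{gamma} gives
\[
S_{l_1}\cdots S_{l_h}=\Bigl(\prod_{\gamma\in\Phi_{ij}^+}b_\gamma\Bigr)
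R_{l_1}\cdots R_{l_h}+\sum_{w\in W_{ij}\setminus\{w_{ij}\}}A_w,
\]
where $A_w$ is $w$-semilinear. By Dedekind's lemma on the independence of
characters, a sum of operators that are semilinear for distinct elements of $W$
vanishes only if each of them does. Comparing the $w_{ij}$-semilinear terms for
the two words, we see that the $R_i$ satisfy the braid relations. Thus they define
an action of $W$.

By \eqref{S},
\[
R_ix^\lambda=
\frac{(1-\bk_i^2)\,x^{\lambda-\lfloor t_i(\lambda)\rfloor\alpha_i^m}
+\bk_i\,\bp_{\alpha_i}(\lambda)\,(1-x^{\alpha_i^m})\,x^{s_i\lambda}}
{1-\bk_i^2x^{\alpha_i^m}}.
\]
Put $\delta=\sum_i(m(\alpha_i)-1)\varpi_i$ and
$\sigma(s_i):=x^{-\delta}R_i\,x^\delta$. These operators are again
$s_i$-semilinear and define an action of $W$. The stated formula follows from
\[
\lfloor t_i(\lambda+\delta)\rfloor=\lceil t_i(\lambda)\rceil,\qquad
s_i\delta-\delta=\alpha_i-\alpha_i^m,\qquad
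\bB(\delta,\alpha_i)\equiv-\bQ(\alpha_i)\pmod n.\qedhere
\]
\end{proof}

\begin{rema}
If $\bk_\alpha^2=v$ and $g_j(\alpha)=g_j$ do not depend on $\alpha$, then $\sigma$
is the Chinta-Gunnells action \eqref{CGintro}. For a lattice
$Q\subseteq\Lambda\subseteq P$, the formulas show that $S_i$ preserves
$\C[\Lambda]$ and that $\sigma(s_i)$ preserves $\C(\Lambda)$. The versions of both
theorems for such lattices therefore follow by restriction.
\end{rema}

\begin{thebibliography}{BBBF}

\bibitem[BBBF]{BBBF} B. Brubaker, V. Buciumas, D. Bump, S. Friedberg,
\emph{Hecke modules from metaplectic ice}, Selecta Math. (N.S.) \textbf{24}
(2018), 2523--2570; arXiv:1704.00701.

\bibitem[CG1]{CG07} G. Chinta, P.E. Gunnells, \emph{Weyl group multiple Dirichlet
series constructed from quadratic characters}, Invent. Math. \textbf{167} (2007),
327--353.

\bibitem[CG2]{CG} G. Chinta, P.E. Gunnells, \emph{Constructing Weyl group multiple
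Dirichlet series}, J. Amer. Math. Soc. \textbf{23} (2010), 189--215.

\bibitem[CGP]{CGP} G. Chinta, P.E. Gunnells, A. Pusk\'as, \emph{Metaplectic
Demazure operators and Whittaker functions}, Indiana Univ. Math. J. \textbf{66}
(2017), 1045--1064.

\bibitem[EM]{EM} P. Etingof, X. Ma, \emph{Lecture notes on Cherednik algebras},
arXiv:1001.0432.

\bibitem[GGK]{GGK} F. Gao, N. Gurevich, E. Karasiewicz, \emph{Genuine pro-$p$
Iwahori-Hecke algebras, Gelfand-Graev representations, and some applications},
arXiv:2204.13053.

\bibitem[Ka]{Ka} S. Kato, \emph{Irreducibility of principal series representations
for Hecke algebras of affine type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{28} (1981), 929--943.

\bibitem[KP]{KP} D.A. Kazhdan, S.J. Patterson, \emph{Metaplectic forms}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 35--142.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded
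version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[Ma]{Ma} I.G. Macdonald, \emph{Affine Hecke algebras and orthogonal
polynomials}, Cambridge Tracts in Math. \textbf{157}, Cambridge Univ. Press, 2003.

\bibitem[PP]{PP} M.M. Patnaik, A. Pusk\'as, \emph{On Iwahori-Whittaker functions
for metaplectic groups}, Adv. Math. \textbf{313} (2017), 875--914;
arXiv:1509.01594.

\bibitem[SSV1]{SSV} S. Sahi, J.V. Stokman, V. Venkateswaran, \emph{Metaplectic
representations of Hecke algebras, Weyl group actions, and associated
polynomials}, Selecta Math. (N.S.) \textbf{27} (2021), article 47;
arXiv:1808.01069.

\bibitem[SSV2]{SSV2} S. Sahi, J. Stokman, V. Venkateswaran, \emph{Quasi-polynomial
representations of double affine Hecke algebras}, arXiv:2204.13729.

\end{thebibliography}
\end{document}
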